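# An elementary proof of the Kriegler–Le Merdy extension theorem for $C(K)$-representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kriegler and Le Merdy proved that if $u\colon C(K)\to B(X)$ is a bounded homomorphism and the operators $b_k$ commute with its range, then $\|\sum_k u(f_k)b_k\|$ is at most $\|u\|^2$ times the $R$-bound of $\{\sum_k f_k(t)b_k:t\in K\}$. Their proof extends $u$ to a representation of $C(K)^{**}$ on $X^{**}$. We give a short proof, with the same hypotheses and the same constant, that uses only finite averages and norm limits. It rests on one observation: every finite partition of unity is a uniform limit of averages of squared partitions of unity.

## 1. The theorem

Let $K$ be a nonempty compact space and $X$ a complex Banach space. Homomorphisms need not be unital. We write $\mathbb E$ for the average over all signs $\varepsilon=(\varepsilon_1,\dots,\varepsilon_N)\in\{-1,1\}^N$.

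The *$R$-bound* $R(\tau)$ of a set $\tau\subset B(X)$ is the least $C\ge0$ such that
$$
\Big(\mathbb E\Big\|\sum_{j=1}^N\varepsilon_jT_jx_j\Big\|^2\Big)^{1/2}
\le C\,\Big(\mathbb E\Big\|\sum_{j=1}^N\varepsilon_jx_j\Big\|^2\Big)^{1/2}
$$
for all $N$, all $T_1,\dots,T_N\in\tau$ and all $x_1,\dots,x_N\in X$. It is $\infty$ if there is no such $C$.

We identify a tensor $F=\sum_k f_k\otimes b_k\in C(K)\otimes B(X)$ with the function $F(t)=\sum_k f_k(t)b_k$, and we put
$$
\|F\|_R=R(\{F(t):t\in K\}).
$$
This is a norm: it is homogeneous and subadditive, it dominates $\sup_t\|F(t)\|$, and it is finite because the contraction principle gives $\|f\otimes b\|_R\le2\|f\|_\infty\|b\|$. For a closed subspace $E\subset B(X)$, let $C(K)\otimes^RE$ be the completion of $C(K)\otimes E$ in this norm.

**Theorem** (Kriegler–Le Merdy [KL, Theorem 2.6]). *Let $u\colon C(K)\to B(X)$ be a bounded homomorphism, and let*
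$$
E_u=\{b\in B(X): bu(f)=u(f)b\ \text{ for all } f\in C(K)\}.
$$

**(a)** *For all $f_1,\dots,f_n\in C(K)$ and $b_1,\dots,b_n\in E_u$,*
$$
\Big\|\sum_{k=1}^n u(f_k)b_k\Big\|\le\|u\|^2\,\Big\|\sum_{k=1}^n f_k\otimes b_k\Big\|_R .
$$

**(b)** *There is a unique bounded linear map $\widehat u\colon C(K)\otimes^RE_u\to B(X)$ with $\widehat u(f\otimes b)=u(f)b$ for all $f\in C(K)$ and $b\in E_u$. It satisfies $\|\widehat u\|\le\|u\|^2$.*

### Previous work

On Hilbert space the $R$-bound equals the uniform bound. There the theorem follows from the nuclearity of $C(K)$ and the similarity of bounded homomorphisms of $C(K)$ to $*$-representations. On Banach spaces, de Pagter and Ricker [dPR, Proposition 2.27] proved that two commuting representations of $C(K_1)$ and $C(K_2)$ extend to $C(K_1\times K_2)$ when one of them is $R$-bounded. Kalton and Weis [KW, Theorem 4.4] proved an analogue of the theorem for the $H^\infty$-calculus.

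The general theorem is the basis of the results in [KL] on the operator-valued $H^\infty$-calculus, on matricial $R$-boundedness under Pisier's property $(\alpha)$, and on unconditional bases of $L^p$. The second of these was later extended to nuclear $C^*$-algebras by Ricard; see [LM, Section 5].

The only earlier proof of the full theorem that I know is the one in [KL]. It first treats $C(K)=\ell^\infty_N$ by attaching random signs to the projections $u(e_j)$. A general $C(K)$ may have no nontrivial projections, so the proof then passes to second duals. This passage requires:

1. the Riesz representation theorem and the Arens product, to embed the bounded Borel functions as a subalgebra of $C(K)^{**}$;
2. the weak\* topology on $B(X^{**})$ and the continuity properties of multiplication in it [KL, Lemma 2.2];
3. a weak\*-continuous extension of $f\mapsto u(f)^{**}$ to $C(K)^{**}$, which must be shown to be multiplicative [KL, Lemma 2.3] and to commute with each $b_k^{**}$;
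4. the theorem that $R(\{T^{**}:T\in\tau\})=R(\tau)$, which is quoted from the literature [KL, Lemma 2.4].

### What is new

The contribution of this note is the proof. All four items above are replaced by the lemma in Section 2, which is proved by intersecting intervals. The argument stays inside $C(K)$ and $X$. It uses no dual space, weak topology, measure theory or Hahn–Banach argument, and it relies on no result from the references.

The random-sign computation in Step 1 below is a standard device; see [CPSW], [KW] and [KL, Proposition 2.1]. We apply it directly to a partition of unity in place of a family of projections. It then estimates a sum containing the *squares* of the functions, and the lemma removes the squares with no loss in the constant.

The lemma has two relatives. Laying probabilities end to end along a regular grid is the device behind Madow's systematic sampling [M]. Approximating by convex combinations of orthogonal families is the theme of Hirshberg, Kirchberg and White [HKW, Theorem 1.4]. They treat all nuclear $C^*$-algebras, using the second dual and the Hahn–Banach theorem.

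## 2. Averages of squares

A *partition of unity* will mean a finite family of continuous functions $K\to[0,1]$ whose sum is $1$.

**Lemma.** *Let $(\varphi_j)_{j=1}^N$ be a partition of unity and let $M\ge1$ be an integer. There are partitions of unity $(g_{jm})_{j=1}^N$, for $m=1,\dots,M$, such that*
$$
\Big\|\varphi_j-\frac1M\sum_{m=1}^M g_{jm}^2\Big\|_\infty\le\frac1{2M}\qquad(j=1,\dots,N).
$$

*Proof.* Put $s_0=0$ and $s_j=M(\varphi_1+\dots+\varphi_j)$. For each $t\in K$, the intervals $I_j(t)=[s_{j-1}(t),s_j(t)]$ tile $[0,M]$, and so do the unit intervals $[m-1,m]$. Define
$$
g_{jm}(t)=\text{length of }\ I_j(t)\cap[m-1,m].
$$
Explicitly, $g_{jm}=\big(\min(s_j,m)-\max(s_{j-1},m-1)\big)_+$, where $a_+=\max(a,0)$. So $g_{jm}$ is continuous. The two tilings give
$$
\sum_j g_{jm}=1,\qquad \sum_m g_{jm}=M\varphi_j .
$$

Fix $j$ and $t$. The number $g_{jm}(t)$ is $0$ or $1$ unless the open interval $(m-1,m)$ contains an endpoint of $I_j(t)$. This happens for at most two values of $m$. Since $0\le a-a^2\le\frac14$ for $a\in[0,1]$,
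$$
0\le M\varphi_j(t)-\sum_m g_{jm}(t)^2=\sum_m\big(g_{jm}(t)-g_{jm}(t)^2\big)\le\frac12 .
$$
Divide by $M$. $\square$

## 3. Proof of the theorem

Let $F=\sum_k f_k\otimes b_k$ be as in (a). In Steps 1 and 2, $t_1,\dots,t_N$ are arbitrary points of $K$, and $T_j=F(t_j)\in E_u$.

**Step 1.** *For every partition of unity $(g_j)_{j=1}^N$,*
$$
\Big\|\sum_j u(g_j^2)T_j\Big\|\le\|u\|^2\|F\|_R. \tag{1}
$$

Put $U_\varepsilon=u\big(\sum_j\varepsilon_jg_j\big)$. Since $|\sum_j\varepsilon_jg_j|\le1$, we have $\|U_\varepsilon\|\le\|u\|$. Let $x\in X$. Using first that $T_j\in E_u$, and then that $\mathbb E\,\varepsilon_i\varepsilon_j=\delta_{ij}$, we get
$$
\sum_j u(g_j^2)T_jx=\sum_j u(g_j)T_ju(g_j)x
=\mathbb E\Big[U_\varepsilon\sum_j\varepsilon_jT_ju(g_j)x\Big].
$$
By the Cauchy–Schwarz inequality and the definition of the $R$-bound,
$$
\begin{aligned}
\Big\|\sum_j u(g_j^2)T_jx\Big\|
&\le\|u\|\,\Big(\mathbb E\Big\|\sum_j\varepsilon_jT_ju(g_j)x\Big\|^2\Big)^{1/2}\\
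&\le\|u\|\,\|F\|_R\,\big(\mathbb E\|U_\varepsilon x\|^2\big)^{1/2}
\le\|u\|^2\|F\|_R\,\|x\|.
\end{aligned}
$$

**Step 2.** *For every partition of unity $(\varphi_j)_{j=1}^N$,*
$$
\Big\|\sum_j u(\varphi_j)T_j\Big\|\le\|u\|^2\|F\|_R. \tag{2}
$$

Apply (1) to each of the $M$ partitions of unity given by the lemma, and average over $m$. This gives
$$
\Big\|\sum_j u\Big(\frac1M\sum_{m=1}^M g_{jm}^2\Big)T_j\Big\|\le\|u\|^2\|F\|_R .
$$
By the lemma, the operator on the left differs from $\sum_ju(\varphi_j)T_j$ by at most $\frac{\|u\|}{2M}\sum_j\|T_j\|$ in norm. Letting $M\to\infty$ gives (2).

**Step 3.** *Conclusion.* Let $\delta>0$. By compactness there are $t_1,\dots,t_N\in K$ such that the continuous functions
$$
w_j(t)=\big(\delta-\max_k|f_k(t)-f_k(t_j)|\big)_+
$$
have no common zero. Then $\varphi_j=w_j/\sum_iw_i$ defines a partition of unity. Put $h_k=\sum_jf_k(t_j)\varphi_j$. Wherever $\varphi_j(t)>0$ we have $|f_k(t)-f_k(t_j)|<\delta$, so $\|f_k-h_k\|_\infty\le\delta$. Moreover,
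$$
\sum_k u(h_k)b_k=\sum_j u(\varphi_j)F(t_j).
$$
Hence (2) gives
$$
\Big\|\sum_k u(f_k)b_k\Big\|\le\|u\|^2\|F\|_R+\delta\,\|u\|\sum_k\|b_k\| .
$$
Letting $\delta\to0$ proves (a).

The bilinear map $(f,b)\mapsto u(f)b$ induces a linear map $C(K)\otimes E_u\to B(X)$. By (a), it has norm at most $\|u\|^2$ with respect to $\|\cdot\|_R$. Since $B(X)$ is complete, it extends uniquely to the completion, with the same bound. This proves (b). $\square$

## 4. Remarks

**Why one averages.** The obvious way to remove the squares is to run Step 1 with $g_j=\sqrt{\varphi_j}$. That costs a factor $\|\sum_j\sqrt{\varphi_j}\|_\infty^2$, which can be as large as the number of overlapping functions.

Nor can one use a single fine partition of unity with $\sum_jg_j^2$ uniformly close to $1$. Suppose $\sum_jg_j^2>\frac12$ everywhere. Since $\sum_jg_j^2\le\max_jg_j$, the disjoint open sets $\{g_j>\frac12\}$ cover $K$. If $K$ is connected, one of them must be all of $K$.

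The lemma avoids this obstruction by moving the regions where $0<g_{jm}<1$ as $m$ varies. For each $j$, a given point lies in at most two of these $M$ regions.

**Variants.** The proof works unchanged over the real field. It also gives a version for two bounded homomorphisms $u\colon C(K)\to B(X)$ and $v\colon C(K)\to B(Y)$. If $b_k\in B(X,Y)$ satisfy $b_ku(f)=v(f)b_k$ for all $f\in C(K)$, then
$$
\Big\|\sum_k v(f_k)b_k\Big\|\le\|u\|\,\|v\|\;R\Big(\Big\{\sum_kf_k(t)b_k:t\in K\Big\}\Big),
$$
where the $R$-bound in $B(X,Y)$ is defined by the same inequality as before. In Step 1, use the identity
$$
\sum_jv(g_j^2)T_jx=\mathbb E\Big[v\Big(\sum_i\varepsilon_ig_i\Big)\sum_j\varepsilon_jT_ju(g_j)x\Big].
$$
Then apply the approximations of Steps 2 and 3 to $v$.

## References

[CPSW] P. Clément, B. de Pagter, F. A. Sukochev and H. Witvliet, *Schauder decompositions and multiplier theorems*, Studia Math. 138 (2000), 135–163.

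[dPR] B. de Pagter and W. J. Ricker, *$C(K)$-representations and $R$-boundedness*, J. London Math. Soc. (2) 76 (2007), 498–512.

[HKW] I. Hirshberg, E. Kirchberg and S. White, *Decomposable approximations of nuclear $C^*$-algebras*, Adv. Math. 230 (2012), 1029–1039; arXiv:1109.2379.

[KL] C. Kriegler and C. Le Merdy, *Tensor extension properties of $C(K)$-representations and applications to unconditionality*, J. Aust. Math. Soc. 88 (2010), 205–230; arXiv:0901.1025. Numbering refers to the arXiv version.

[KW] N. J. Kalton and L. Weis, *The $H^\infty$-calculus and sums of closed operators*, Math. Ann. 321 (2001), 319–345; arXiv:math/0010155.

[LM] C. Le Merdy, *$\gamma$-bounded representations of amenable groups*, Adv. Math. 224 (2010), 1641–1671; arXiv:1003.1587.

[M] W. G. Madow, *On the theory of systematic sampling, II*, Ann. Math. Statist. 20 (1949), 333–354.
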